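# Convergence and divergence of the Stochastic Galerkin method for random scalar conservation laws with shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the Stochastic Galerkin method converges to the random entropy solution of a scalar conservation law after shocks have formed. The answer depends on the relation between the polynomial chaos degree $N$ and the mesh size $h$. For a convex analytic flux and data that are smooth in the random parameters, we prove that the fully discrete Lax–Friedrichs Stochastic Galerkin scheme, without filter or limiter, has error $O(h^{1/2})$ whenever $Nh\ge C\log N$. If the initial datum is smoothed once, convergence extends to all bounded data and, under a stronger coupling, to nonconvex fluxes.

The coupling cannot be omitted. For statistically homogeneous data the Stochastic Galerkin system has a global classical solution for every $N$, and these solutions do not converge to the entropy solution once it dissipates energy. For such data the balance $Nh\approx1$ is, up to logarithms, the only one that attains the best rate in $N$. Finally, for Legendre chaos, a nonconvex flux and rough data, the scheme can converge to a non-entropic solution however large $N$ is compared with $1/h$.

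*Keywords:* hyperbolic conservation laws; random PDEs; stochastic Galerkin method; polynomial chaos; entropy solutions; error estimates.

## 1. Introduction

When the data of a conservation law are uncertain, one wants to compute the statistics of its entropy solution. Sampling methods do this with repeated calls to a deterministic solver, and they inherit its convergence theory (Mishra & Schwab, 2012). The Stochastic Galerkin (SG) method instead projects the equation onto polynomials of degree $N$ in the random parameters (Ghanem & Spanos, 1991; Xiu & Karniadakis, 2002). A scalar law then becomes a coupled hyperbolic system. The maximum principle and the $L^1$-contraction are lost, and the quadratic entropy inequality survives only in the mean.

Spectral convergence of the SG method is known for linear equations (Gottlieb & Xiu, 2008) and for smooth solutions of Burgers' equation (Després *et al.*, 2013). Shocks, however, make the solution discontinuous in the random parameters, and the SG approximation oscillates (Pettersson *et al.*, 2015). This has led to modified methods based on entropy closures (Poëtte *et al.*, 2009), filters (Kusch *et al.*, 2020) or associative products (Meghaichi & Xing, 2026). Després & Perthame (2016) proved convergence to the entropy solution for a kinetic model in which positive Jackson kernels take the place of the projection. For the SG method itself with global polynomials, we know of neither a convergence theorem nor a counterexample beyond shock formation.

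Our starting point is the work of Meyer *et al.* (2020). They point out that $N$ is usually chosen without reference to the mesh, and they derive an a posteriori estimator that separates the two sources of error. Their bound degenerates under mesh refinement when shocks are present. They suggest that a suitable relation between $h$ and $N$ may help in some such cases, and leave this open.

We determine how $h$ and $N$ should be related for the method to converge through shocks.

- For convex analytic fluxes and data that are smooth in the parameters, $Nh\ge C\log N$ suffices. The SG solution then follows the deterministic scheme uniformly over all realizations (Theorem 3.5), and its error is $O(h^{1/2})$ (Corollary 3.7). Theorem 3.8 treats arbitrary bounded data and arbitrary analytic fluxes.
- The solutions of the SG system need not converge as $N\to\infty$, even for Burgers' equation with Hermite chaos and analytic data (Theorem 4.1). For the discrete scheme, the squared $L^2$-error is then at least of order $h+\min\{1,(hN^2)^{-1}\}$ (Theorem 4.2). Our coupling is therefore optimal up to logarithms (Corollary 4.3).
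- For rough data and a nonconvex flux, no lower bound on $N$ in terms of $h$ guarantees convergence with Legendre chaos (Theorem 4.4).

Several earlier ideas enter the proofs. Jin & Ma (2018) used, for linear equations, that a discrete solution can be smooth in the parameters when the exact solution is not. Measuring errors through primitives under a one-sided Lipschitz bound is the approach of Nessyahu & Tadmor (1992) and Lin & Tadmor (2001). Our additional ingredient is a nonlinear local inequality for primitives (Lemma 3.1). It gives both holomorphy in a complex strip of width proportional to $h$ and a Hilbert space stability estimate that survives the Galerkin projection. Theorem 4.1 shows that a symmetry exposes the SG method to the energy obstruction found by Tadmor (1989) for the Fourier method. Insufficient energy decay in low-order Wiener–Hermite expansions was observed numerically by Crow & Canavan (1970).

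Section 2 introduces the schemes. Section 3 contains the convergence analysis, and Section 4 the counterexamples.

## 2. Notation and Preliminaries

Let $\xi$ be an $\mathbb R^d$-valued random variable whose law $\mu$ has finite moments. We identify the probability space $\Omega$ with $(\mathbb R^d,\mu)$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$. For $f\in C^2(\mathbb R)$ consider

$$\partial_tu+\partial_xf(u)=0\quad\text{in }(0,\infty)\times\mathbb R,\qquad u(0,x,\xi)=u^0(x,\xi).\tag{RIVP}$$

The *random entropy solution* $u$ is the Kružkov solution for almost every $\xi$.

Let $\mathbb P_N\subset L^2(\mu)$, $N\ge1$, be the space of polynomials of total degree at most $N$, and let $\Pi_N$ be the orthogonal projection onto it. The SG system for $u_N(t,x)\in\mathbb P_N$ is

$$\partial_tu_N+\partial_x\Pi_Nf(u_N)=0,\qquad u_N(0,x)=\Pi_Nu^0(x,\cdot).\tag{SG}$$

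Fix $\alpha,\lambda>0$. For $0<h\le1$ put $\Delta t=\lambda h$, $t_n=n\Delta t$ and $I_j=[jh,(j+1)h)$. Let $\bar u^0_j(\xi)$ be the average of $u^0(\cdot,\xi)$ over $I_j$. We discretize (SG) by

$$u_j^{n+1}=u_j^n-\lambda\Pi_N\big[g(u_j^n,u_{j+1}^n)-g(u_{j-1}^n,u_j^n)\big],\qquad u_j^0=\Pi_N\bar u_j^0.\tag{FV-SG}$$

Here $g$ is either the Lax–Friedrichs flux or the entropy stable flux of Tadmor (1987):

$$g^{LF}(a,b)=\frac{f(a)+f(b)}2-\frac\alpha2(b-a),\qquad g^{ES}(a,b)=\int_0^1f(a+s(b-a))\,ds-\frac\alpha2(b-a).$$

Let $u_{h,N}$ equal $u_j^n$ on $[t_n,t_{n+1})\times I_j$. Omitting both projections in (FV-SG) gives the *pathwise scheme*, whose solution we denote by $u_h$.

In Section 3 we make two assumptions.

**(A1)** The datum $u^0$ is Borel measurable and $|u^0|\le M$ on $\mathbb R\times\mathbb R^d$. Moreover, $\alpha>\max_{[-M,M]}|f'|$ and $2\lambda\alpha\le1$.

**(A2)** The law $\mu$ is supported in $[-1,1]^d$, and there is $\kappa\ge0$ with $\|p\|_{L^\infty(\mu)}\le CN^\kappa\|p\|$ for all $N$ and all $p\in\mathbb P_N$.

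**Example 2.1.** For the uniform law on $[-1,1]$, expansion in Legendre polynomials gives $\|p\|_\infty\le(N+1)\|p\|$, so $\kappa=1$. More generally, suppose that $\operatorname{supp}\mu$ is a convex body and that $\mu(B_r(\xi))\ge cr^\kappa$ for all its points $\xi$ and all $r\le1$. By Markov's inequality $\|\nabla p\|_\infty\le CN^2\|p\|_\infty$ (Wilhelmsen, 1974), we have $|p|\ge\|p\|_\infty/2$ within distance $cN^{-2}$ of a maximum point of $|p|$. This gives (A2), in particular for products of beta distributions and for the uniform law on a disc.

We call $f$ *convex* if $f''>0$ on $[-M,M]$, and *analytic* if it is real analytic near $[-M,M]$. Fix $M'>M$ and $\Lambda<\alpha$ such that $|f'|<\Lambda$ on $[-M',M']$. We take $M'$ so close to $M$ that convexity and analyticity, when assumed, persist on this interval. On $[-M',M']^2$ both fluxes satisfy

$$\tfrac12(\alpha-\Lambda)\le\partial_1g,\ -\partial_2g\le\tfrac12(\alpha+\Lambda).\tag{2.1}$$

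Hence the pathwise scheme is monotone. It satisfies the maximum principle, is $L^1$-contractive, and converges to $u$ in $L^\infty(0,T;L^1_{loc})$ (Crandall & Majda, 1980). For data of locally bounded variation its error in this sense is $O(h^{1/2})$ (Kuznetsov, 1976).

We fix $T,R>0$ and put $D=(0,T)\times(-R,R)$. The constants $c,C$ never depend on $h$, $N$ or the smoothing parameters introduced below.

## 3. Discrete primitives and convergence analysis

We first study the pathwise scheme through its primitive. We then compare it with the SG scheme, for regular data in Section 3.2 and for arbitrary data in Section 3.3.

### 3.1 The pathwise scheme and its dependence on the random parameters

In this subsection we only use that $|f'|\le\Lambda$ on $[-M',M']$ and that the datum takes values in this interval. The results can therefore be applied to smoothed fluxes and data.

For a sequence $V=(V_j)$ write $v_j=V_{j+1}-V_j$ and define

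$$\mathcal H(V)_j=V_j-\lambda g(v_{j-1},v_j).$$

If $V^0_0=0$, $v_j^0=\bar u^0_j$ and $V^{n+1}=\mathcal H(V^n)$, then $v^n$ solves the pathwise scheme. We call $V^n$ its *primitive*. In the same way, (FV-SG) has a primitive $U^n$ with $U^{n+1}=\Pi_N\mathcal H(U^n)$.

Put $n_T=\lceil T/\Delta t\rceil$ and $J=n_T+\lceil R/h\rceil+1\le C/h$. The numerical solution in $D$ is determined by the values of the primitive on

$$\mathcal T=\{(n,j):0\le n\le n_T,\ |j|\le J-n\}.$$

The derivatives $p_{j,i}=\partial\mathcal H(V)_j/\partial V_{j+i}$ are

$$p_{j,-1}=\lambda\partial_1g(v_{j-1},v_j),\qquad p_{j,1}=-\lambda\partial_2g(v_{j-1},v_j),\qquad p_{j,0}=1-p_{j,-1}-p_{j,1}.$$

If $v_{j-1},v_j\in[-M',M']$, then by (2.1) and $2\lambda\alpha\le1$ all three are at least $p_*=\lambda(\alpha-\Lambda)/2>0$. For $0<\tau\le1$ let

$$Z_\tau=\{z\in\mathbb C:\operatorname{dist}(z,[-M',M'])<\tau\}.$$

**Lemma 3.1 (Local contraction).** *Let $|f''|\le C_f$ on $Z_\tau\cap\mathbb R$. There is $\delta\in(0,1/3]$, depending only on $\lambda$, $p_*$ and $C_f$, with the following property. If $v_{j-1},v_j\in[-M',M']$ and $W_{j-1},W_j,W_{j+1}$ are real with modulus at most $\delta\tau$, then*

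$$|\mathcal H(V+W)_j-\mathcal H(V)_j|^2\le\sum_{i=-1}^1p_{j,i}|W_{j+i}|^2,\tag{3.1}$$

*where the weights are evaluated at $V$. If $f$ is holomorphic with $|f''|\le C_f$ on $Z_\tau$, the same holds for complex $W$.*

*Proof.* Put $\overline W=\sum_ip_{j,i}W_{j+i}$ and $S=|W_j-W_{j-1}|^2+|W_{j+1}-W_j|^2\le8\delta^2$. The arguments of $g$ stay in the convex set $Z_\tau$. Taylor's theorem gives

$$\mathcal H(V+W)_j-\mathcal H(V)_j=\overline W+r,\qquad|r|\le CS.$$

Thus the left-hand side of (3.1) is at most $|\overline W|^2+(2C\delta+8C^2\delta^2)S$. On the other hand,

$$\sum_ip_{j,i}|W_{j+i}|^2-|\overline W|^2=\sum_{i<l}p_{j,i}p_{j,l}|W_{j+i}-W_{j+l}|^2\ge p_*^2S.$$

Choose $\delta$ with $2C\delta+8C^2\delta^2\le p_*^2$. ∎

The next lemma is a form of the discrete one-sided estimate of Oleinik (1957). Define

$$L_n=\sup_{j,\xi}\,(v^n_j-v^n_{j-1})^+.$$

**Lemma 3.2 (One-sided bound).** *If $f''\ge c_f>0$ on $[-M',M']$, the pathwise scheme satisfies $L_n\le L_0/(1+cnL_0)$, where $c>0$ depends only on $c_f,\lambda,p_*,M'$.*

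*Proof.* For both numerical fluxes the Hessian of $g$ is at least $c_f/6$ times the identity. Put $e_j=v^n_j-v^n_{j-1}$ and $G_j=g(v^n_{j-1},v^n_j)$. Expanding $G_{j\pm1}$ about $(v^n_{j-1},v^n_j)$ gives

$$v_j^{n+1}-v_{j-1}^{n+1}=e_j-\lambda(G_{j+1}-2G_j+G_{j-1})\le\sum_ip_{j,i}e_{j+i}-ce_j^2,$$

where $c=\min\{\lambda c_f/6,\ p_*/(4M')\}$. The function $e\mapsto p_{j,0}e-ce^2$ is nondecreasing for $e\le2M'$. Hence $L_{n+1}\le L_n-cL_n^2\le L_n/(1+cL_n)$, and the claim follows by induction. ∎

**Lemma 3.3 (Polynomial approximation).** *Let $f$ be holomorphic with $|f''|\le C_f$ on $Z_\tau$. There are $c_0,c_1>0$ with the following property. Let $0<\rho\le1$, let $u^0(x,\cdot)$ be holomorphic in $S_\rho=\{\xi+i\eta:\xi,\eta\in\mathbb R^d,\ |\eta|<\rho\}$, and suppose that*

$$|u^0(x,\xi+i\eta)-u^0(x,\xi)|\le c_0\tau h\quad\text{on }\mathbb R\times S_\rho.\tag{3.2}$$

*Then the pathwise primitive satisfies, for all $(n,j)\in\mathcal T$,*

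$$\inf_{q\in\mathbb P_N}\|V_j^n-q\|_{L^\infty(\mu)}\le Ch^{-1}\rho^{-d}e^{-c_1\rho N}.\tag{3.3}$$

*Proof.* We claim that $V_j^n$ is holomorphic in $S_\rho$ and that

$$|V_j^n(\xi+i\eta)-V_j^n(\xi)|\le\delta\tau\qquad\text{for }(n,j)\in\mathcal T.$$

For $n=0$ this follows from (3.2) if $c_0Jh\le\delta$. If it holds at level $n$, the arguments of $g$ lie in $Z_\tau$, so $V_j^{n+1}$ is holomorphic. Lemma 3.1, with $V=V^n(\xi)$ and $W=V^n(\xi+i\eta)-V^n(\xi)$, reproduces the bound at level $n+1$.

For real $\xi$ we have $|V_j^n|\le C(J+n)$. Hence $|V_j^n|\le C/h$ in $S_\rho$. The periodic function $V_j^n(\cos\vartheta_1,\dots,\cos\vartheta_d)$ is holomorphic for $|\operatorname{Im}\vartheta_i|\le\rho'=\rho/(2\sqrt d)$. Its Fourier coefficients are therefore bounded by $Ch^{-1}e^{-\rho'|k|_1}$. The terms with $|k|_1\le N$ form a polynomial of total degree at most $N$ in $\xi$. The remaining terms sum to at most $Ch^{-1}\rho^{-d}e^{-\rho'N/2}$. ∎

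### 3.2 Stability and error estimate for the SG scheme

We compare the SG primitive with a reference that nearly solves the pathwise scheme and is nearly polynomial. No bound on the SG solution is assumed.

**Proposition 3.4 (Stability).** *Let $V_j^n(\xi)$ be real, with $V_0^0=0$ and differences $v_j^n\in[-M',M']$. Suppose that $|v_j^0-\bar u_j^0|\le\varepsilon$ and $|V_j^{n+1}-\mathcal H(V^n)_j|\le\varepsilon$ for all $n,j$. Suppose also that each $V_j^n$ with $(n,j)\in\mathcal T$ is within $\varepsilon$ of $\mathbb P_N$ in $L^\infty(\mu)$. Put*

$$\Gamma=\prod_{n<n_T}(1+C_1L_n)\ \text{ if $f$ is convex},\qquad\Gamma=2^{n_T}\ \text{ otherwise},$$

*where $L_n$ is formed from $v^n$ and $C_1$ depends only on $f,M',\lambda$. If $Q=N^\kappa h^{-3/2}\Gamma\varepsilon$ is at most a sufficiently small constant $c$, then*

$$\|U_j^n-V_j^n\|_{L^\infty(\mu)}\le CQ\qquad\text{for all }(n,j)\in\mathcal T.$$

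*Proof.* Put $E=U-V$ and $e_n^2=\sum_{|j|\le J-n}\|E_j^n\|^2$. Applying (A2) to $U_j^n-q$, where $q$ approximates $V_j^n$, gives

$$\|E_j^n\|_{L^\infty(\mu)}\le CN^\kappa(e_n+\varepsilon).\tag{3.4}$$

Initially $\|E_j^0\|\le(J+1)\varepsilon$, so $e_0\le Ch^{-3/2}\varepsilon$.

Suppose that the right-hand side of (3.4) is at most the constant $\delta$ of Lemma 3.1, taken in the real case with $\tau=1$. We may then sum (3.1), with $W=E^n$, over $|j|\le J-n-1$. The coefficient of $|E_l^n|^2$ is at most

$$\begin{aligned}p_{l,0}+p_{l+1,-1}+p_{l-1,1}=1&+\lambda\big[\partial_1g(v_l,v_{l+1})-\partial_1g(v_{l-1},v_l)\big]\\&+\lambda\big[\partial_2g(v_{l-1},v_l)-\partial_2g(v_{l-2},v_{l-1})\big].\end{aligned}$$

This is always at most $3$. If $f$ is convex, all second derivatives of $g$ are nonnegative, so it is at most $1+C_1L_n$. Denote the applicable bound by $\omega_n$.

Now

$$E^{n+1}=\Pi_N[\mathcal H(U^n)-\mathcal H(V^n)]+\Pi_N[\mathcal H(V^n)-V^{n+1}]-(I-\Pi_N)V^{n+1}.$$

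Since $\Pi_N$ is an orthogonal projection,

$$e_{n+1}\le\sqrt{\omega_n}\,e_n+2\sqrt{2J+1}\,\varepsilon.$$

If the smallness condition has held at all levels before $n$, this recursion gives $e_n\le Ch^{-3/2}\Gamma\varepsilon$. The right-hand side of (3.4) is then at most $CQ$, which is at most $\delta$ if $c$ is small. The claim follows by induction. ∎

For a pathwise solution with convex flux, Lemma 3.2 gives $\sum_{n<n_T}L_n\le\min\{n_TL_0,\ 2M'+c^{-1}(1+\log n_T)\}$. Consequently

$$\Gamma\le Ch^{-\gamma},\tag{3.5}$$

where $\gamma\ge0$ depends only on $f,M,\alpha,\lambda$. If $L_0\le Ch$, one can take $\gamma=0$.

**Theorem 3.5 (Convergence through shocks).** *Assume (A1) and (A2), and let $f$ be convex. Put $s_0=\kappa+\gamma+3/2$, where $\gamma=0$ is allowed if $\partial_xu^0$ is bounded from above. Suppose that the $\xi$-derivatives of $u^0$ up to an integer order $s>s_0$ are bounded on $\mathbb R\times\mathbb R^d$. There is $C_0$ such that, if $N\ge C_0$ and either*

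*(a) $f$ is analytic and $Nh\ge C_0\log N$, or*

*(b) $f\in C^\infty$ and $h\ge N^{-\beta}$ for a fixed $\beta<1$,*

*then*

$$\|u_{h,N}-u_h\|_{L^\infty(D\times\Omega)}\le CN^{s_0-s}(\log N)^s.\tag{3.6}$$

**Remark 3.6.**

1. The time $T$ is arbitrary, and nothing is assumed about the number, location or interaction of shocks. The datum need not be regular in $x$. Riemann data with smoothly varying random states are included.
2. The estimate is uniform in $\xi$. Thus $|u_{h,N}|\le M+o(1)$ on $D\times\Omega$, and Gibbs overshoots vanish in the limit.
3. For one Legendre variable and data that are Lipschitz in $x$, we have $s_0=5/2$.

*Proof of Theorem 3.5.* In both cases $h\ge1/N$. Choose $\rho=C_2N^{-1}\log N$, with $C_2$ so large that the right-hand side of (3.3) is at most $CN^{-s}$.

Let $\mathcal K$ be a real kernel on $\mathbb R^d$ whose Fourier transform is smooth, compactly supported and equal to $1$ near the origin. Then $\mathcal K$ has integral $1$, its higher moments vanish, it is entire, and $\mathcal K(\cdot+i\eta)$ is bounded in $L^1$ for $|\eta|\le1$. Let $\tilde u^0$ be the convolution in $\xi$ of $u^0$ with $\rho^{-d}\mathcal K(\cdot/\rho)$. Then

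$$|\tilde u^0-u^0|\le C\rho^s\ \text{ on }\mathbb R\times\mathbb R^d,\qquad|\nabla_\xi\tilde u^0|\le C\ \text{ on }\mathbb R\times S_\rho.$$

For large $N$, the function $\tilde u^0$ takes values in $[-M',M']$ for real $\xi$. It satisfies (3.2) provided that

$$C\rho\le c_0\tau h.\tag{3.7}$$

In case (a), take $\tilde f=f$ and a fixed small $\tau$. Then (3.7) is the assumed coupling.

In case (b), cut off $f$ outside a neighbourhood of $[-M',M']$. Obtain $\tilde f$ by the same convolution in one variable, at scale $\tau=N^{-(1-\beta)/2}$. Then $\tilde f\to f$ in $C^2([-M',M'])$, and $\tilde f''$ is uniformly bounded on $Z_\tau$. On $[-M',M']$ we have $|\tilde f-f|\le C_k\tau^k$ for every $k$. For large $N$ this error is at most $N^{-s}$, and (3.7) holds.

Let $V^n$ be the pathwise primitive for $\tilde f$ and $\tilde u^0$. By Lemma 3.3 it satisfies the hypotheses of Proposition 3.4 with $\varepsilon=C\rho^s$. Lemma 3.2, with $c_f=\frac12\min_{[-M',M']}f''$, gives (3.5). If $\partial_xu^0\le L$, then $L_0\le Lh+2\varepsilon\le Ch$, so $\gamma=0$ is allowed. Therefore

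$$Q\le CN^{s_0-s}(\log N)^s,$$

which is small for large $N$. Proposition 3.4 yields $|U_j^n-V_j^n|\le CQ$ on $\mathcal T$.

Finally, let $\bar U^n$ be the primitive of $u_h$. By the mean value theorem, $\mathcal H(\bar U^n)_j-\mathcal H(V^n)_j$ is a convex combination of three values of $\bar U^n-V^n$. Hence $|\bar U_j^n-V_j^n|\le(J+n)\varepsilon\le CQ$ on $\mathcal T$. Taking differences in $j$ proves (3.6). ∎

**Corollary 3.7 (Total error).** *In Theorem 3.5, let $s>s_0+1/2$. If the variation of $u^0(\cdot,\xi)$ on each bounded interval is bounded uniformly in $\xi$, then*

$$\sup_{t<T}\|u_{h,N}(t)-u(t)\|_{L^1(-R,R)}\le Ch^{1/2}\qquad\text{almost surely}.$$

*If $\partial_xu^0\le L$ for a constant $L\ge0$, then also*

$$\|u_{h,N}-u\|^2_{L^2(D\times\Omega)}\le Ch.\tag{3.8}$$

*Proof.* The right-hand side of (3.6) is at most $CN^{-1/2}\le Ch^{1/2}$. The first claim therefore follows from Kuznetsov's estimate. For the second, it suffices to prove $\|u_h-u\|_{L^2(D)}^2\le Ch$ uniformly in $\xi$.

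By Lemma 3.2, the upward jumps of $u_h(t,\cdot)$ are at most $Lh$. Its variation on unit intervals is thus uniformly bounded. Letting $h\to0$ also gives $\partial_xu\le L$.

Let $A$ be the piecewise bilinear function with $A(t_n,jh)=h\bar U_j^n$, and put

$$B(t,x)=\frac1h\int_x^{x+h}A(t,y)\,dy,\qquad b=\partial_xB,\qquad r=\partial_tB+f(b).$$

Then $|b|\le M$ and $\partial_xb\le L$. On each space-time cell, $|r|+|b-u_h|$ is bounded by a constant times the sum of the moduli of three neighbouring jumps of $u_h$. Hence

$$\int e^{-|x|}\big(|r|+|b-u_h|\big)\,dx\le Ch.\tag{3.9}$$

Let $\mathcal U$ satisfy $\partial_x\mathcal U=u$, $\partial_t\mathcal U=-f(u)$ and $\mathcal U(0,0)=0$. The Lipschitz function $E=B-\mathcal U$ satisfies $|E(0,\cdot)|\le Ch$ and $\partial_tE+f(b)-f(u)=r$. By uniform convexity, its positive and negative parts obey, almost everywhere,

$$\partial_tE^\pm+a^\pm\partial_xE^\pm+c(\partial_xE^\pm)^2\le|r|,\qquad a^+=f'(u),\quad a^-=f'(b).$$

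The coefficients $a^\pm$ are bounded and satisfy $\partial_xa^\pm\le C$. Multiplying by $e^{-|x|}$, integrating by parts and adding the two inequalities gives

$$\frac d{dt}\int e^{-|x|}|E|\,dx+c\int e^{-|x|}|b-u|^2dx\le C\int e^{-|x|}|E|\,dx+Ch.$$

Gronwall's inequality yields $\|b-u\|^2_{L^2(D)}\le Ch$. Since $b-u_h$ is bounded, (3.9) gives $\|b-u_h\|^2_{L^2(D)}\le Ch$ as well. ∎

### 3.3 Arbitrary bounded data and nonconvex fluxes

For rough data we smooth the initial datum and leave the time stepping unchanged. For $0<\sigma\le1$, let $u^0_\sigma$ be the convolution in $\xi$ of $u^0$ with the centred Gaussian density of covariance $\sigma^2I$.

**Theorem 3.8 (Convergence for all bounded data).** *Assume (A1) and (A2), let $\mu$ be absolutely continuous, and let $f$ be analytic. Let $u_{h,N}$ solve (FV-SG) with datum $u^0_\sigma$. Suppose that $h,\sigma\to0$ and $N\to\infty$ with*

$$Nh\sigma/\log N\to\infty.$$

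*If $f$ is not convex, suppose also that $Nh^2\sigma\to\infty$. Then $|u_{h,N}|\le M+o(1)$ on $D\times\Omega$, and for every $1\le p<\infty$*

$$\sup_{t<T}\|u_{h,N}(t)-u(t)\|_{L^p((-R,R)\times\Omega)}\to0.$$

*Proof.* The function $u^0_\sigma(x,\cdot)$ is entire and bounded by $M$ on $\mathbb R^d$. Its gradient is bounded by $C/\sigma$ on $S_\sigma$. Thus (3.2) holds with a fixed $\tau$ and $\rho=ch\sigma$.

Let $u_h^\sigma$ be the pathwise solution with datum $u_\sigma^0$, and take its primitive as the reference in Proposition 3.4. Eventually $h^{-1},\rho^{-1}\le N$, so Lemma 3.3 gives

$$Q\le CN^C\,\Gamma\,e^{-cNh\sigma}.$$

We have $\Gamma\le CN^\gamma$ in the convex case and $\Gamma\le e^{C/h}$ in general. The hypotheses imply $Q\to0$. Hence $u_{h,N}-u_h^\sigma\to0$ in $L^\infty(D\times\Omega)$.

Since $\mu$ is absolutely continuous, $u^0_\sigma\to u^0$ almost everywhere for $dx\otimes\mu$. By $L^1$-contraction on the numerical domain of dependence, $u_h^\sigma-u_h\to0$ in $L^1((-R,R)\times\Omega)$, uniformly for $t<T$. Pathwise convergence and dominated convergence give the same for $u_h-u$. The uniform bound extends this to every finite $p$. ∎

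## 4. Examples of divergence

We now show that convergence can fail if the coupling is omitted, and also if rough data are not smoothed.

### 4.1 The Burgers equation and other fluxes, the homogeneous case

In place of (A1) and (A2) we assume the following.

**(A3)** The law $\mu$ is compactly supported or standard Gaussian. It is invariant under a continuous one-parameter group $(O_x)_{x\in\mathbb R}$ of orthogonal matrices with $O_1=I$. The datum is $u^0(x,\xi)=\varphi(O_x\xi)$ with $\varphi$ Lipschitz, and $f''$ grows at most polynomially.

Polynomials are dense in $L^2(\mu)$ for these laws. The datum is $1$-periodic in $x$. We choose $u(t,\cdot,\xi)$ left-continuous. Uniqueness gives $u(t,x+y,\xi)=u(t,x,O_y\xi)$, so the statistics of $u$ are invariant under translations in $x$. In particular,

$$\mathbb Eu(t,x)=\mathbb E\varphi,\qquad\operatorname{Var}u(t,x)=\operatorname{Var}\varphi-\mathcal D(t),\qquad\mathcal D(t):=\mathbb E\int_0^1\big((u^0)^2-u(t)^2\big)dx.$$

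The dissipation $\mathcal D$ is nonnegative and nondecreasing. The basic example is

$$f(u)=\tfrac12u^2,\qquad u^0(x,\xi)=\xi_1\cos2\pi x+\xi_2\sin2\pi x,\tag{4.1}$$

in which a shock forms at time $1/(2\pi|\xi|)$. For Gaussian $\xi$, that is, for Hermite chaos, $\mathcal D(t)>0$ for all $t>0$. For $\xi$ uniform on the unit disc, $\mathcal D(t)>0$ for $t>1/(2\pi)$.

Let $F'=f$. The system (SG) has the entropy $\frac12\|u_N\|^2$ with entropy flux $\mathbb E[u_Nf(u_N)-F(u_N)]$. By an entropy solution of (SG) we mean a bounded weak solution satisfying the corresponding entropy inequality, including its initial term.

**Theorem 4.1 (Divergence of the SG system).** *Assume (A3). For every $N$, the system (SG) has a global classical solution $u_N$, which is its only entropy solution. For all $t\ge0$ and $x\in\mathbb R$,*

$$\lim_{N\to\infty}\operatorname{Var}u_N(t,x)=\operatorname{Var}u(t,x)+\mathcal D(t).$$

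*If $\mathcal D(t)>0$, no subsequence of $u_N(t)$ converges to $u(t)$ in $L^2((0,1)\times\Omega)$.*

*Proof.* The operators $\mathcal S_xv=v\circ O_x$ form a unitary group on $L^2(\mu)$ that preserves $\mathbb P_N$. They therefore commute with $\Pi_N$, and they also commute with composition by $f$. Let $\mathcal A$ be their generator on $\mathbb P_N$, which is skew-adjoint. Consider the ordinary differential equation

$$\dot v=-\mathcal A\Pi_Nf(v),\qquad v(0)=\Pi_N\varphi.$$

By invariance of $\mu$,

$$\frac12\frac d{dt}\|v\|^2=\langle\mathcal Av,f(v)\rangle=\frac d{dx}\Big|_{x=0}\mathbb EF(\mathcal S_xv)=0.$$

Thus $v$ exists for all time. Its mean is constant, since $\mathcal A1=0$.

The function $u_N(t,x)=\mathcal S_xv(t)$ is a classical solution of (SG) with bounded first derivatives. By weak–strong uniqueness (Dafermos, 2016, Theorem 5.2.1), every entropy solution with the same datum coincides with it. Finally, $\operatorname{Var}u_N(t,x)=\operatorname{Var}\Pi_N\varphi\to\operatorname{Var}\varphi$, which gives both conclusions. ∎

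Numerical viscosity can supply the missing dissipation only if the mesh is not too fine. Write $|\!|\!|\cdot|\!|\!|$ for the norm of $L^2((0,1)\times\Omega)$, and put

$$e(t)=|\!|\!|u_{h,N}(t)-u(t)|\!|\!|,\qquad\mathcal E^2=\int_0^Te(t)^2dt.$$

**Theorem 4.2 (Lower error bound).** *Assume (A3), and let $\mathcal D(t_*)>0$ for some $t_*<T$. Let $g=g^{ES}$, or let $g=g^{LF}$ with $f'$ bounded. There is $c>0$ such that, for all large integers $N$ and $1/h$,*

$$\mathcal E^2\ge c\Big(h+\min\Big\{1,\frac1{hN^2}\Big\}\Big).$$

*In particular, the scheme does not converge if $hN^2$ stays bounded.*

*Proof. Step 1: the bound $\mathcal E^2\ge ch$.* Put

$$\omega(y)=\int_0^T|\!|\!|u(t,\cdot+y)-u(t)|\!|\!|^2dt.$$

Each path of $u$ is locally of bounded variation, so its entropy dissipation is carried by its jump set (Dafermos, 2016, Section 4.5). Since $\mathcal D(t_*)>0$, the function $u(t,\cdot,\xi)$ has a jump for a set of $(t,\xi)$ of positive measure. For each such pair,

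$$\liminf_{y\to0}\frac1{|y|}\int_0^1|u(t,x+y,\xi)-u(t,x,\xi)|^2dx>0.$$

Fatou's lemma gives $\omega(y)\ge c|y|$ for small $y$. Since $u_{h,N}$ is constant in $x$ on each cell, translation invariance yields

$$\mathcal E^2\ge\sum_{j=0}^{1/h-1}\frac1{2h}\int_{I_j}\int_{I_j}\omega(x-y)\,dx\,dy\ge ch.$$

This proves the theorem when $Nh\ge c_2$, for any fixed $c_2>0$. From now on let $Nh\le c_2$, with $c_2$ small.

*Step 2: the discrete dissipation.* By symmetry, $u_j^n=\mathcal S_{jh}v^n$ with $v^n\in\mathbb P_N$. Moreover, $\|v^0-\varphi\|\le\|\Pi_N\varphi-\varphi\|+Ch$. Put $a_n=\|\mathcal Av^n\|$, so that $\|(\mathcal S_y-I)v^n\|\le|y|a_n$.

Under either assumption on $g$,

$$(b-a)g(a,b)\ge F(b)-F(a)-C(b-a)^2\qquad\text{for all }a,b\in\mathbb R.$$

Insert (FV-SG) into $\|u_j^{n+1}\|^2\ge\|u_j^n\|^2+2\langle u_j^n,u_j^{n+1}-u_j^n\rangle$ and sum by parts over one period. The terms containing $F$ cancel, and we obtain

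$$\|v^{n+1}\|^2\ge\|v^n\|^2-C\lambda\|(\mathcal S_h-I)v^n\|^2\ge\|v^n\|^2-Ch\,\Delta t\,a_n^2.\tag{4.2}$$

*Step 3: a Bernstein inequality.* The entries of $O_x$ are trigonometric polynomials in $x$ of some degree $k_0$. Hence $z^n(x)=\mathcal S_xv^n$ has degree at most $k_0N$ in $x$. Let $\mathcal F$ be the Fourier projection onto these degrees.

The Fourier coefficients of $\partial_xu(t,\cdot,\xi)$ are bounded by the variation of $u^0(\cdot,\xi)$ over a period, which is at most $C|\xi|$. Thus $|\!|\!|\partial_x\mathcal Fu(t)|\!|\!|\le C\sqrt N$. For $t\in[t_n,t_{n+1})$ we get

$$a_n=|\!|\!|\partial_xz^n|\!|\!|\le CN|\!|\!|z^n-u(t)|\!|\!|+C\sqrt N\le CN\big(ha_n+e(t)\big)+C\sqrt N.$$

For small $c_2$ this gives $a_n^2\le C(N^2e(t)^2+N)$. Summing (4.2), we find for $t<T$

$$|\!|\!|u_{h,N}(t)|\!|\!|^2\ge\|v^0\|^2-C(hN^2\mathcal E^2+hN).$$

If $hN^2\mathcal E^2\ge c_2$, we are done. Otherwise, for $c_2$ small and $N,1/h$ large, the right-hand side is at least $\|\varphi\|^2-\mathcal D(t_*)/2$. But $|\!|\!|u(t)|\!|\!|^2\le\|\varphi\|^2-\mathcal D(t_*)$ for $t\ge t_*$. Hence $e(t)\ge\mathcal D(t_*)/(4\|\varphi\|)$ on $(t_*,T)$, and $\mathcal E^2\ge c$. ∎

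**Corollary 4.3 (The optimal balance).** *Consider (4.1) with $\xi$ uniform on the unit disc, $T>1/(2\pi)$, $g=g^{ES}$, $\alpha>1$ and $2\lambda\alpha\le1$. For large integers $N$ and $1/h$,*

$$ch\le\mathcal E^2\le Ch\quad\text{if }Nh\ge C_0\log N,\qquad\text{and}\qquad\frac cN\le\inf_h\mathcal E^2\le\frac{C\log N}N.$$

*Any choice of meshes with $\mathcal E^2=O(N^{-1}\log N)$ satisfies $c/\log N\le Nh\le C\log N$.*

*Proof.* Cut off $u^0$ smoothly outside the disc so that $|u^0|\le M<\alpha$. Then (A1) holds, and (A2) holds by Example 2.1. Combine (3.8) with Theorem 4.2. ∎

### 4.2 A nonconvex flux, the case of a random jump location

Let $\xi$ be uniform on $[-1,1]$, so that the chaos is that of Legendre, and let $g=g^{LF}$. Consider

$$f(u)=\cos(\pi u/2)\,\big(2e^{-K^2u^2}-1\big),\qquad u_X^0(x,\xi)=\operatorname{sgn}(X(\xi)-x),\quad X\in L^1(\mu).$$

The flux is even, entire, and Lipschitz on $\mathbb R$. Since $f(\pm1)=0$, the datum is a stationary weak solution. It is not entropic: in the entropy solution, the flux through $x=X$ is $\max_{[-1,1]}f=1$. Therefore $\|u(t)-u_X^0\|_{L^1(\mathbb R)}=2t$ for every $\xi$.

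**Theorem 4.4 (A non-entropic limit under any coupling).** *Let $K$ be large, let $\alpha$ be large depending on $K$, and let $2\lambda\alpha\le1$. Let $\mathcal N:(0,1)\to\mathbb N$ be any function. For every $X$ in a dense $G_\delta$ subset of $L^1(\mu)$ there are $h_k\to0$ and $N_k\ge\mathcal N(h_k)$ such that the solutions of (FV-SG) with datum $u_X^0$ satisfy*

$$\sup_{t\le k}\|u_{h_k,N_k}(t)-u_X^0\|_{L^2((-k,k)\times\Omega)}<1/k.\tag{4.3}$$

By Theorem 3.8, the same scheme converges to the entropy solution for every $X$ once the datum is smoothed and $N$ is large enough.

Stationary discrete profiles were used by Harten *et al.* (1976) to exhibit entropy violation in a non-monotone scheme. Here the pathwise scheme is monotone, and the profile is created by the projection. Let $Y=\operatorname{span}\{1,\cos\vartheta\}$, equipped with the maximum norm $|\cdot|_\infty$. Let $P$ be the orthogonal projection of $L^2(0,\pi)$ onto $Y$.

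**Lemma 4.5 (A stationary profile).** *For large $K$ and then large $\alpha$, there are $v_j\in Y$, $j\in\mathbb Z$, such that*

$$Pg(v_j,v_{j+1})=0,\qquad v_{j+1}<v_j\ \text{pointwise},\qquad\sum_{j\ge0}\big(|v_j+1|_\infty+|v_{-j}-1|_\infty\big)<\infty.$$

*Proof.* The first condition reads

$$\alpha(v_{j+1}-v_j)=Pf(v_j)+Pf(v_{j+1}).\tag{4.4}$$

This is the trapezoidal rule with step $2/\alpha$ for $v'=Pf(v)$. For large $\alpha$ it determines $v_{j+1}$ uniquely from $v_j$.

*Step 1: the tail.* Put $w_j=v_j+1$. For $K\ge2$ and $w\in Y$ with $|w|_\infty\le1/2$,

$$Pf(w-1)=-a_Kw+O(|w|_\infty^2),\qquad a_K=\tfrac\pi2(1-2e^{-K^2})\in[1,2],\tag{4.5}$$

uniformly in $K$. For $\alpha$ large depending on $K$, the Lipschitz bound on $f$ and (4.4) give $|w_{j+1}|_\infty\le2|w_j|_\infty$. Put $q=(\alpha-a_K)/(\alpha+a_K)$. We may assume $q\ge1/2$ and $\alpha(1-q)\ge1$. Whenever $|w_j|_\infty\le1/4$, we obtain

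$$|w_{j+1}-qw_j|_\infty\le C\alpha^{-1}|w_j|_\infty^2,$$

with $C$ independent of $K$ and $\alpha$.

Suppose that $|w_{j_0}-r|_\infty\le r/4$ for a small number $r>0$. By induction on $i$,

$$|q^{-i}w_{j_0+i}-r|_\infty\le\frac r4+\frac{Cr^2}\alpha\sum_{l<i}q^l\le\frac r2.$$

Thus $w_j$ decays geometrically, and (4.5) gives $Pf(v_j)<0$ pointwise for $j\ge j_0$. We fix such an $r$, which is independent of $K$ and $\alpha$.

*Step 2: reaching the tail.* Put $f_0(u)=-\cos(\pi u/2)$. The scalar solution of $m'=f_0(m)$, $m(0)=0$, decreases to $-1$. It reaches $-1+r$ at some $x_*>0$. For a small fixed $z>0$, the solution of $v'=Pf_0(v)$ with $v(0)=z\cos\vartheta$ therefore satisfies

$$v'<0\ \text{ on }[0,x_*]\times[0,\pi],\qquad|v(x_*)+1-r|_\infty<r/4.\tag{4.6}$$

This trajectory avoids $0\in Y$, because $v(0)\ne0$ and its mean is negative afterwards.

A nonzero $v\in Y$ has at most one zero in $[0,\pi]$. Hence $\int_0^\pi e^{-K^2v^2}d\vartheta$ decreases to $0$ as $K\to\infty$. By Dini's theorem, $Pf\to Pf_0$ uniformly on compact subsets of $Y\setminus\{0\}$. Gronwall's inequality, with the Lipschitz constant of $Pf_0$, shows that for large $K$ the solution of $v'=Pf(v)$ with the same initial value also satisfies (4.6).

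Fix such a $K$. The trapezoidal rule converges as $\alpha\to\infty$. So for large $\alpha$, the sequence (4.4) with $v_0=z\cos\vartheta$ satisfies $Pf(v_j)<0$ up to an index $j_0$ at which Step 1 applies. By (4.4) it is strictly decreasing for all $j\ge0$.

Finally put $v_{-j}(\vartheta)=-v_j(\pi-\vartheta)$. This is consistent at $j=0$, and it preserves (4.4) because $f$ is even. ∎

Next we embed this profile in the Legendre chaos. Let $\nu=\lceil2N/3\rceil$ and $\mathsf T_n(\xi)=\cos(n\arccos\xi)$.

**Lemma 4.6.** *Let $\chi\in L^2(\mu)$. As $N\to\infty$,*

$$\|(I-\Pi_N)(\chi\mathsf T_{l\nu})\|\to0\ \text{ for }l=0,1,\qquad\|\Pi_N(\chi\mathsf T_{l\nu})\|\to0\ \text{ for }l\ge2.$$

*Proof.* Since $|\mathsf T_n|\le1$, it suffices to treat a dense set of $\chi$. For the first claim take $\chi$ polynomial. Then $\chi\mathsf T_{l\nu}\in\mathbb P_N$ for large $N$.

For the second take $\chi\in C_c^\infty(-1,1)$. Then $\psi(\vartheta)=\chi(\cos\vartheta)|\sin\vartheta|$ is smooth and periodic. For $p\in\mathbb P_N$,

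$$\langle\chi\mathsf T_{l\nu},p\rangle=\frac14\int_{-\pi}^\pi\psi(\vartheta)\cos(l\nu\vartheta)\,p(\cos\vartheta)\,d\vartheta.$$

The factor multiplying $\psi$ contains only frequencies of modulus at least $N/3$. We may therefore replace $\psi$ by the corresponding tail of its Fourier series, which is uniformly $O(N^{-2})$. By Example 2.1, the integral is at most $CN^{-1}\|p\|$ in modulus. ∎

*Proof of Theorem 4.4.* Let $\mathcal O_k$ be the set of $X$ for which (4.3) holds with some $h<1/k$ and some $N\ge\mathcal N(h)$. By Baire's theorem, it suffices to show that each $\mathcal O_k$ is open and dense.

For fixed $h$, only finitely many cells and time steps enter (4.3). Since $g$ is globally Lipschitz, their values depend Lipschitz continuously in $L^2(\mu)$ on the initial cell values, uniformly in $N$. Also

$$\|u_X^0-u_{X'}^0\|^2_{L^2(\mathbb R\times\Omega)}=4\|X-X'\|_{L^1(\mu)}.\tag{4.7}$$

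Hence $\mathcal O_k$ is open.

To prove density, let $X_0$ be bounded and fix $h$. Put $\ell=\lfloor X_0/h\rfloor$, which takes finitely many values, and define

$$w_j(\xi)=v_{j-\ell(\xi)}(\nu\arccos\xi).$$

Let $w$ equal $w_j$ on $I_j$. By Lemma 4.5,

$$\|w-u^0_{h\ell}\|^2_{L^2(\mathbb R\times\Omega)}\le Ch.\tag{4.8}$$

Each $g(v_j,v_{j+1})$ has an absolutely convergent cosine series without the modes $0$ and $1$. Apply Lemma 4.6 to the indicator functions of the level sets of $\ell$. For every $j$ this gives

$$\|\Pi_Nw_j-w_j\|\to0,\qquad\|\Pi_Ng(w_j,w_{j+1})\|\to0\qquad(N\to\infty).$$

Let $\hat u_j^n$ be the solution of (FV-SG) started from $\Pi_Nw_j$. By induction on $n$,

$$\|\hat u_j^n-w_j\|\to0\quad\text{as }N\to\infty,\text{ for every }n\text{ and }j.\tag{4.9}$$

It remains to realize these initial values, up to a small error, by a single random jump. Let $y_m(\xi)=2\{m\xi\}-1$, where $m\in\mathbb N$ and the braces denote the fractional part. This variable is uniform on $(-1,1)$. Define, almost everywhere,

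$$\iota_m(\xi)=\min\{j:v_j(\nu\arccos\xi)\le y_m(\xi)\},\qquad X=h(\ell+\iota_m).$$

For $j\ge0$ we have $\mu(\iota_m>j)\le\frac12|v_j+1|_\infty$ and $\mu(\iota_m\le-j)\le\frac12|v_{-j}-1|_\infty$. Thus $\mathbb E|\iota_m|\le C$, and

$$\|X-h\ell\|_{L^1(\mu)}+\|X-X_0\|_{L^1(\mu)}\le Ch,\tag{4.10}$$

uniformly in $N$ and $m$.

Because the profile is monotone, the value of $u_X^0$ on $I_j$ is $1$ if $y_m<w_j$ and $-1$ otherwise. As $m\to\infty$, this value converges weakly to $w_j$. Indeed, for a simple function in place of $w_j$ this is periodic averaging, and $w_j$ can be approximated uniformly from above and below by simple functions. Since $\Pi_N$ has finite rank, the projected cell values converge strongly to $\Pi_Nw_j$.

Now choose $h$ small, then $N\ge\mathcal N(h)$ large, and then $m$ large. By (4.7)–(4.10) and the Lipschitz dependence on the initial values, $X$ belongs to $\mathcal O_k$ and is arbitrarily close to $X_0$. ∎

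## 5. Conclusions

Beyond shock formation, the SG system by itself need not approximate the random entropy solution. Convergence is recovered when the polynomial space resolves the viscous layers of the numerical scheme. For convex analytic fluxes and data that are smooth in the parameters, a degree $N$ of order $h^{-1}\log(1/h)$ is enough. For the example in Corollary 4.3 this balance is optimal up to logarithms, and refining the mesh much further increases the error. Rough data can be treated by a single smoothing step, which cannot be omitted in general.

Some questions remain open. For meshes between $h\approx N^{-2}$ and $h\approx N^{-1}\log N$ we have a lower error bound, but we do not decide whether the scheme converges. We also do not know whether a coupling is needed for Burgers' equation with a single Legendre variable. Finally, our convergence theorems concern first-order monotone schemes in one space dimension with bounded random parameters. High-order discontinuous Galerkin schemes and systems would require a replacement for Lemma 3.1.
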